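# Subexponential exact diagonalization: the case of the Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the low lying eigenvalues and eigenvectors of the repulsive Bose-Hubbard model on $M=L^d$ sites can be computed deterministically in subexponential time, to inverse polynomial precision and without a spectral gap. For every coupling, filling and bounded potential, the cost is $\exp[O(M(\ln\ln M)^{d+1}/(\ln M)^d)]$. At finite compressibility, and hence at almost every chemical potential of the uniform lattice, it drops to $\exp[O(L^{d-1/2}\ln^3M)]$. On a ring the latter is $\exp[O(\sqrt M\ln^3M)]$. In their respective classes of systems, the two exponents are optimal up to powers of $\ln\ln M$ and $\ln M$. The main step is a bound on the number of low lying levels, obtained from a loop representation of two copies of the model.

## 1. Introduction

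Exact diagonalization gives excited states as well as the ground state, with errors as small as one wishes. Its price is the size of the Hilbert space. For $N$ bosons on $M$ sites the dimension is $D=\binom{N+M-1}{N}$, of order $4^M/\sqrt M$ at unit filling. Zhang and Dong [1] showed how to set up the Bose-Hubbard Hamiltonian in $O(MD\log D)$ steps and pass it to the Lanczos algorithm. Ranking formulas, small lookup tables and lattice symmetries save further polynomial factors [2–4]. All these methods still work with vectors of exponential length.

Algorithms with a smaller proven cost either assume something about the spectrum or solve a weaker problem.

- Gapped chains can be treated in polynomial time [5]. Chains with polynomially many levels in a fixed window above the ground state can be treated in quasi-polynomial time [6]. A superfluid is not expected to meet either condition: for hard-core bosons such a window holds $e^{\Theta(\sqrt M)}$ levels.
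- For hard-core bosons, the ground state energy can be estimated to accuracy $\varepsilon$ in randomized time polynomial in $M$ and $1/\varepsilon$ [7]. This gives no excited states. The deterministic algorithms of [8] for related spin models need a field that opens a gap, or else an error proportional to $M$.
- Guo *et al* [9] treat general local Hamiltonians in subexponential time, also with an energy error proportional to the system size. They leave high precision without a gap open.

It is also known that a small density of states implies weak entanglement [10], but in those works the density of states is an input.

The aim of this paper is to prove the required bound for the Bose-Hubbard model at arbitrary coupling, and to use it to remove the exponential cost. On the ring of [1] with $N=M$, we obtain all levels in a fixed window in time $\exp[O(M(\ln\ln M)^2/\ln M)]$ for every $U/J>0$. When the compressibility is finite, the time is $\exp[O(\sqrt M\ln^3M)]$. Theorem 3 gives the full statement. To our knowledge, no subexponential bound was known for this problem at general coupling.

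We first write two copies of the model as a gas of loops, then count the low lying levels, and finally generate a small basis that nearly contains them. The duplication comes from the theory of Griffiths inequalities [11], and the loops are of the kind introduced for spin systems in [12]. The basis is built by Wilson's block renormalization [13], analysed in the spirit of [6] with an estimate from [14]. The new ingredients are the counting theorems of section 3.

## 2. The model and its duplicate

We take a cubic lattice with $M=L^d$ sites, $L$ large, and open or periodic boundary conditions. Its cross section is $A=L^{d-1}$. The Hamiltonian is

$$H=-J\sum_{\langle ij\rangle}(a_i^\dagger a_j+a_j^\dagger a_i)+\frac U2\sum_i n_i(n_i-1)+\sum_iV_in_i,\qquad J,U>0. \tag{1}$$

Let $E_N$ be its lowest eigenvalue with $N$ particles, and let $\mu_N=E_N-E_{N-1}$ be the *addition energies*. The operator $H_\mu=H-\mu\hat N$ has ground state energy $\Omega(\mu)=\min_N(E_N-\mu N)$. We write $\mathcal N_\mu(E)$ for the number of its eigenvalues not exceeding $\Omega(\mu)+E$. We also put

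$$Z=\operatorname{Tr}e^{-\beta H_\mu},\qquad \rho=e^{-\beta H_\mu}/Z,\qquad \phi(\beta,\mu)=\ln Z+\beta\Omega(\mu).$$

Then $\|\rho\|=e^{-\phi}$ and

$$\ln\mathcal N_\mu(E)\le\beta E+\phi(\beta,\mu). \tag{2}$$

The positive constants $C,c$ may change from line to line. They depend only on $d,J,U$ and on fixed bounds for $|V_i|$, $|\mu|$ and $N/M$.

### 2.1. Density bounds

**Lemma 1.** *Allow any hopping amplitudes $J_{ij}\in[0,2J]$ on the bonds. Every ground state of $H_\mu$ has $\langle n_i\rangle\le C$ for all $i$. Hence changing one amplitude changes $\Omega$ by at most $C$, and shifting one $V_i$ by a bounded amount $r$ changes it by at most $C|r|$.*

*Proof.* In a ground state,

$$0\le\langle a_i^\dagger[H_\mu,a_i]\rangle=\sum_jJ_{ij}\langle a_i^\dagger a_j\rangle-U\langle n_i(n_i-1)\rangle-(V_i-\mu)\langle n_i\rangle .$$

At a site of maximal density, the Cauchy-Schwarz inequality gives $U(\langle n_i\rangle-1)\le4dJ+|V_i-\mu|$. For the last claims, use the ground state of each Hamiltonian as a trial state for the other. ∎

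We also have the elementary bound

$$H_\mu\ge\frac U4\sum_in_i^2-CM. \tag{3}$$

For $\beta\ge1$ it gives $\operatorname{Tr}\exp[-\beta(H_\mu-\frac U8\sum_in_i^2)]\le e^{C\beta M}$. The vacuum shows that $Z\ge1$ and $\Omega\le0$. By Jensen's inequality, and because $\phi$ decreases with $\beta$,

$$\sum_i\operatorname{Tr}\rho\, n_i^2\le CM,\qquad 0\le\phi\le CM\qquad(\beta\ge1). \tag{4}$$

### 2.2. Two copies

Consider two independent copies, with operators $a_i$ and $a_i'$. They form one gas whose particles carry a position $x$ and a label $\pm$ naming the copy. With $n$ particles in total, the Hilbert space is the symmetric part of $(\mathbb C^M\otimes\mathbb C^2)^{\otimes n}$, and the Hamiltonian is

$$H^{(2)}=\sum_p(h_p-\mu)+U\sum_{p<q}\delta_{x_px_q}\Big(1-\tfrac12|\xi\rangle\langle\xi|_{pq}\Big),\qquad |\xi\rangle=|{+-}\rangle+|{-+}\rangle. \tag{5}$$

Here $h$ is the one-particle Hamiltonian. To check (5), note that two bosons on the same site have a symmetric label state. On such states the bracket projects onto equal labels.

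Let $X$ exchange the labels $+$ and $-$. Then $\mathcal S=X^{\otimes n}$ swaps the two copies.

**Lemma 2.** *The addition energies $\mu_N$ are non-decreasing.*

(For hard-core bosons and related models this was proved by a different method in [8].)

*Proof.* Use the label basis $|0\rangle=(|+\rangle+|-\rangle)/\sqrt2$ and $|1\rangle=i(|+\rangle-|-\rangle)/\sqrt2$. Then $|\xi\rangle=|00\rangle+|11\rangle$, so all off-diagonal elements of (5) are non-positive.

Take $n=2N$ and restrict to $\mathcal S=1$, that is, to an even number of labels $1$. The lowest energy there is $\min_k(E_{N+k}+E_{N-k})-2\mu N$. Taking absolute values, we find a ground state with non-negative coefficients.

Now symmetrize $|\xi\rangle^{\otimes N}$ and multiply it by a constant function of the positions. This vector is strictly positive on all even basis states, so it overlaps the ground state. It has exactly $N$ particles in each copy. The minimum is therefore attained at $k=0$. ∎

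It follows that

$$\Omega(\mu)=-\sum_{k\ge1}(\mu-\mu_k)_+,\qquad \Omega(\mu_N)=E_N-\mu_NN. \tag{6}$$

Moreover, $-C\le\mu_1\le\mu_N\le(E_{N+M}-E_N)/M\le C$, by (3) and an evenly filled trial state. Bounded filling thus corresponds to bounded chemical potential.

### 2.3. Loops

Expand $Z^2=\operatorname{Tr}e^{-\beta H^{(2)}}$ in the hopping and in the terms $|\xi\rangle\langle\xi|$. A term of the expansion consists of:

- $n$ world lines on the time interval $[0,\beta]$, which jump between neighbouring sites;
- a permutation that joins each end at time $\beta$ to a beginning at time $0$ on the same site;
- finitely many *marks*, each involving two particles that share a site at that instant.

At each mark, cut the two world lines, join their lower ends, and join their upper ends. The lines now form closed loops.

Read the labels $\pm$ as arrows pointing up and down. The matrix element of $|\xi\rangle\langle\xi|$ is $1$ if the arrows continue consistently through both joints, and $0$ otherwise. Summing over labels therefore means choosing an orientation for each loop. A configuration has weight

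$$\frac1{n!}\,J^{\#\text{jumps}}\Big(\frac U2\Big)^{\#\text{marks}}\,2^{\#\text{loops}}\exp\Big[-\int_0^\beta\Big(\sum_p(V_{x_p}-\mu)+U\sum_{p<q}\delta_{x_px_q}\Big)dt\Big], \tag{7}$$

with Lebesgue measure on the times of the events. Dividing by $Z^2$ gives a probability measure, whose expectation we denote by $\mathbb E$. Given the loops, their orientations are independent and uniform.

Call a loop *odd* if it crosses time $0$ an odd number of times, and let $K$ be the number of odd loops. The difference $\hat N-\hat N'$ is a sum $\sum_\gamma\pm c_\gamma$ over the loops, where $c_\gamma$ is the net number of crossings and the signs are independent. An odd loop has $c_\gamma\ne0$. Hence

$$\mathbb EK\le\mathbb E\sum_\gamma c_\gamma^2=2\operatorname{Var}_\rho\hat N. \tag{8}$$

## 3. Counting the low lying levels

By (2), we have to bound $\phi$. The purity $\operatorname{Tr}\rho^2$ is the expectation of the swap $\mathcal S$ [15]. In the loop picture it is the probability that $K=0$. A bound on the mean of $K$ says nothing directly about this probability. The remedy is to let the swap skip a few particles.

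**Lemma 3.** *For $\beta\ge1$ and $0<s\le1/2$,*

$$\phi\le\ln(1/s)\,\mathbb EK+CsM. \tag{9}$$

*Proof.* We estimate $T=\operatorname{Tr}[(\rho\otimes\rho)(X+s)^{\otimes n}]$ from both sides.

For the lower bound, expand the tensor power. Each crossing of time $0$ then receives either $X$ or $s$. An $X$ reverses the arrow, so a loop has two labellings if it carries an even number of $X$'s, and none otherwise. All terms are non-negative. Keep one term with a single $s$ on each odd loop and $X$ everywhere else. By Jensen's inequality,

$$T\ge\mathbb E\,s^K\ge s^{\mathbb EK}.$$

For the upper bound, write $(X+s)^{\otimes n}=\mathcal S(1+sX)^{\otimes n}$. In second quantization the last factor is the normal ordered exponential of $s\sum_i(a_i^\dagger a_i'+a_i'^\dagger a_i)$. With multi-indices $\alpha,\gamma$, it equals

$$\sum_{\alpha,\gamma}\frac{s^{|\alpha|+|\gamma|}}{\alpha!\,\gamma!}\,O_{\alpha\gamma}\otimes O_{\alpha\gamma}^\dagger,\qquad O_{\alpha\gamma}=(a^\dagger)^\alpha a^\gamma .$$

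In an eigenbasis of $\rho$, with eigenvalues $p_j$,

$$\operatorname{Tr}[(\rho\otimes\rho)\,\mathcal S\,(O\otimes O^\dagger)]=\sum_{j,k}p_jp_k|O_{jk}|^2\le\tfrac12\operatorname{Tr}\rho^2(O^\dagger O+OO^\dagger).$$

After summation over $\alpha$ and $\gamma$, the two terms on the right contribute equally. For a single mode,

$$\sum_k\frac{s^k}{k!}a^k(a^\dagger)^k=(1-s)^{-a^\dagger a-1},\qquad \sum_k\frac{s^k}{k!}(a^\dagger)^ku^{a^\dagger a}a^k=(s+u)^{a^\dagger a}.$$

With $z=s+(1-s)^{-1}\le1+3s$, we obtain

$$T\le(1-s)^{-M}\operatorname{Tr}\rho^2z^{\hat N}\le(1-s)^{-M}e^{-\phi}\operatorname{Tr}\rho\,z^{\hat N}.$$

The last trace is $Z(\mu+\beta^{-1}\ln z)/Z(\mu)$. It is at most $z^{CM}$, because (4) bounds the mean particle number by $CM$ between these chemical potentials. Thus $s^{\mathbb EK}\le e^{CsM-\phi}$. ∎

For free fermions, bounds on entropy by the number variance are well known [16]. Equations (8) and (9) give such a bound on $\phi=-\ln\|\rho\|$ for the interacting gas.

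### 3.1. Comparison with free fermions

Free fermions with one-particle levels $\mu_k$ would have $\phi=\sum_k\ln(1+e^{-\beta|\mu_k-\mu|})$. Up to logarithms, the same expression bounds the Bose-Hubbard model.

**Theorem 1.** *Let $\beta\ge2$ and $\lambda=\beta/\sqrt{2\ln\beta}$. Then*

$$\phi(\beta,\mu)\le\sqrt{\frac{\ln\beta}2}\sum_{k:\,|\mu_k-\mu|\le1}e^{-\lambda|\mu_k-\mu|}+\frac{CM}\beta. \tag{10}$$

*Proof.* By (6), as distributions in $\mu$,

$$\operatorname{Var}_\rho\hat N=\beta^{-2}\partial_\mu^2\ln Z=\beta^{-2}\phi''+\beta^{-1}\sum_k\delta_{\mu_k}.$$

Equations (8) and (9) with $s=1/\beta$ give

$$\phi-\lambda^{-2}\phi''\le\beta\lambda^{-2}\sum_k\delta_{\mu_k}+CM/\beta .$$

Integrate this inequality at $\mu+r$ against the function $g(r)=\lambda\sinh(\lambda-\lambda|r|)/(2\cosh\lambda)$, extended by zero outside $[-1,1]$. It satisfies

$$0\le g\le\frac\lambda2e^{-\lambda|r|},\qquad g-\lambda^{-2}g''=\delta_0-\frac{\delta_1+\delta_{-1}}{2\cosh\lambda}.$$

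By (4), the terms at $r=\pm1$ contribute at most $CMe^{-\lambda}\le CM/\beta$. Since $\beta/2\lambda=\sqrt{(\ln\beta)/2}$, this proves (10). ∎

The sum in (10) is small when the addition energies do not crowd together. We call $N$ *regular*, with constant $\kappa$, if for some bounded $\mu$

$$\Omega(\mu+r)\ge E_N-(\mu+r)N-\kappa(Mr^2+A)\qquad\text{for all }|r|\le1. \tag{11}$$

This says that the compressibility is finite, up to a surface term. We verify it in section 6.1. Whenever (11) is assumed, constants may also depend on $\kappa$.

**Corollary.** *If (11) holds, then*

$$\ln\mathcal N_\mu(E)\le C\sqrt{ME\ln M}\qquad\text{for all }E\ge A. \tag{12}$$

*Proof.* Since $\Omega(\mu)\le E_N-\mu N$, equations (6) and (11) give, for $0<r\le1$,

$$\sum_{k:\,|\mu_k-\mu|\le1}(r-|\mu_k-\mu|)_+=2\Omega(\mu)-\Omega(\mu+r)-\Omega(\mu-r)\le C(Mr^2+A).$$

The left side obeys the same bound for $r>1$, because it has at most $CM$ terms by Lemma 1. We now use

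$$e^{-\lambda|x|}=\lambda^2\int_0^\infty(r-|x|)_+e^{-\lambda r}\,dr.$$

The sum in (10) is then at most $C(M/\lambda+\lambda A)$. Hence $\phi\le C(M\beta^{-1}\ln\beta+\beta A)$.

For $E\le M$, take $\beta=2\sqrt{M\ln M/E}$ in (2). For $E>M$, equation (3) limits the particle number to $C\sqrt{ME}$, and there are at most $2^{M+C\sqrt{ME}}$ such states. ∎

### 3.2. A bound at every chemical potential

Without regularity we bound $K$ directly. The idea is that two long strands which come close can annihilate, and a strand can be annihilated only once.

**Theorem 2.** *For $C\le\beta\le M$ and every bounded $\mu$,*

$$\phi(\beta,\mu)\le CM\,\frac{(\ln\ln\beta)^{d+1}}{(\ln\beta)^d}. \tag{13}$$

*Proof. Step 1: live particles.* Start at particle $p$ at time $t$ and follow its loop downwards. Call $p$ *live* if we reach time $0$ before returning to time $t$. Let $k(t)$ be the number of live particles, so that $k(0)=n$. The other particles are joined in pairs by arcs below time $t$.

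A live particle stays live until it takes part in a mark. A mark between two live particles lowers $k$ by two, and we call it *fatal*. If only one of the two is live, its role passes to the partner of the other. If neither is live, only the pairing can change.

Thus $k(t)$ is non-increasing, and there are at most $n/2$ fatal marks. Every odd loop contains a strand running from time $0$ to time $\beta$, so $K\le k(t)$ for all $t$.

*Step 2: nearby pairs.* Let $2\le\ell\le L$. Divide the lattice into rectangular cells with sides between $\ell$ and $2\ell$. Consider a time window $I=(t,t+\tau)$ of length $\tau=\ell^{-2d}$. Call a particle *quiet* if it has no jump or mark in $I$ and the occupation $n_{\rm cell}$ of its cell satisfies $\int_In_{\rm cell}\,dt'\le1$.

The mean rate of jumps is the modulus of the kinetic energy of the two copies. The mean rate of marks is $U\sum_i\langle n_i\rangle^2$. By (4), on average at most $C\tau M$ particles have an event in $I$.

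Among the remaining particles, at most $\sum_{\rm cells}\int_In_{\rm cell}^2\,dt'$ violate the second condition. By (4) and the Cauchy-Schwarz inequality, this has mean at most $C\tau\ell^dM=CM\ell^{-d}$.

Let $G_I$ count the pairs of quiet particles that are live at time $t$ and share a cell. A cell with $j$ such particles contributes at least $j-1$ pairs, and there are at most $M\ell^{-d}$ cells. Therefore

$$\mathbb EK\le\mathbb EG_I+CM\ell^{-d}. \tag{14}$$

*Step 3: annihilating a pair.* Take a pair $p<q$ counted by $G_I$. Within $I$, let $p$ walk to the site of $q$ along a fixed shortest path in the cell, of length $r\le2d\ell$. Insert a mark between them, and let $p$ walk back. The $2r+1$ new events may occur at any ordered times in $I$.

The integral in (7) grows by at most $U+2\tau\max_i|V_i|$. The number of loops changes by at most one. After integration over the new times, the weight is therefore multiplied by at least

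$$c\,J^{2r}\frac{\tau^{2r+1}}{(2r+1)!}\ge e^{-C\ell\ln\ell}.$$

The new mark is fatal. Given the new configuration and this mark, we recover the old one by deleting the mark and the jumps in $I$ of its lower-numbered particle. Consequently

$$e^{-C\ell\ln\ell}\,\mathbb EG_I\le\mathbb E\,\#\{\text{fatal marks in }I\}.$$

*Step 4: choice of scales.* Sum over $\lfloor\beta\rfloor$ disjoint windows. The right sides add up to at most $\mathbb En/2\le CM$. Some window thus has $\mathbb EG_I\le CMe^{C\ell\ln\ell}/\beta$.

Choose $\ell=\lfloor c\ln\beta/\ln\ln\beta\rfloor$, with $c$ so small that $e^{C\ell\ln\ell}\le\sqrt\beta$ and $\ell\le L$. Then (14) gives $\mathbb EK\le CM\ell^{-d}$. Lemma 3 with $s=\ell^{-d}$ gives (13). ∎

## 4. Generating a small basis

We now want the $N$-particle levels in $[E_N,E_N+E]$ to accuracy $\varepsilon\le1/4$. Put

$$\Lambda=2+E+\ln(M/\varepsilon).$$

In this section $\mu$ is any bounded number. We choose it in section 5.

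We will repeatedly use a standard fact about matrices [17]. Suppose that the Hermitian part of $G_1$ is at least $y+1$, and that $G_2$ is Hermitian and at most $y$. Then, for every matrix $Y$,

$$\|Y\|\le\|G_1Y-YG_2\|. \tag{15}$$

This follows from $Y=\int_0^\infty e^{-tG_1}(G_1Y-YG_2)e^{tG_2}dt$.

### 4.1. Cutting off the occupation numbers

**Lemma 4.** *In any sector of fixed particle number, let $P$ project onto the levels of $H_\mu$ not exceeding $\Omega+E$. Then $\|e^{n_i}P\|\le e^{C(1+E)}$.*

*Proof.* We use a Combes-Thomas argument [18]. Put $G=e^{n_i}(H_\mu-\Omega)e^{-n_i}$. Its Hermitian part is $H_\mu-\Omega$ with the hopping at site $i$ multiplied by $\cosh1<2$. By Lemma 1 this is at least $n_i-C_0$ for a constant $C_0$.

Let $n_0=C_0+E+1$ and $G_1=G+n_0\mathbf 1[n_i<n_0]$. The Hermitian part of $G_1$ is at least $E+1$. Apply (15) with $Y=e^{n_i}P$ and with $G_2=H_\mu-\Omega$ on the range of $P$. Since $GY=YG_2$, we get $\|Y\|\le n_0e^{n_0}$. ∎

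Let $\Pi$ project onto the states with all $n_i\le m$. We choose

$$m=\lceil C\Lambda\rceil,\qquad w=CM^2m^2,\qquad \eta=c\,\varepsilon^2/w^2 .$$

Here $w\ge2$ bounds the norm of the truncated Hamiltonian $\Pi H_\mu\Pi$ and of its parts. It also bounds the norm of $H_\mu$ in the $N$-particle sector and in the ground state sector.

From now on, $P$ projects onto the $N$-particle levels of $H$ not exceeding $E_N+E+1$. Apply Lemma 4 at the chemical potential $\mu_N$. If the constant in $m$ is large enough, then

$$\|(1-\Pi)P\|\le Me^{C(2+E)-m}\le\eta/4w. \tag{16}$$

The same estimate applies to a ground state of $H_\mu$. The ground state energy of the truncated Hamiltonian therefore lies in $[\Omega,\Omega+1]$.

### 4.2. Merging blocks

The obvious way to build a small basis is to diagonalize small blocks, keep their lowest states, and merge them [13]. With only a few states kept, this is known to fail [19]. We instead keep all states in an energy window, and make the window wider for smaller blocks.

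Halve the lattice repeatedly, each time across the longest side, until single sites remain. This gives a binary tree of depth $j_*\le C\ln M$. At most $2dA$ bonds leave any block. For a block $B$, let $H_B$ be the sum of the truncated terms of $H_\mu$ inside $B$, and let $\Omega_B$ be its lowest eigenvalue. Set

$$\delta=\tfrac12\eta\,(6w)^{-j_*},\qquad \Delta=C\big(mA+m^2\ln(1/\delta)\big),\qquad F_j=\Gamma+E+5+j\Delta .$$

The number $\Gamma=CA$ is fixed in section 5. Since $\ln(1/\delta)\le C\Lambda^2$, all $F_j$ are at most $CA\Lambda^5$.

For a single site we keep all $m+1$ states. For a block $B$ at depth $j$, with halves $B_1$ and $B_2$, we proceed as follows.

1. Form all products of the vectors kept for $B_1$ and $B_2$.
2. Set up the matrix of $H_B$ in this basis.
3. In each sector of fixed particle number, diagonalize it by orthogonal transformations until the off-diagonal part has norm at most $\delta$.
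4. Keep the vectors whose diagonal entries exceed the smallest one, over all sectors, by at most $F_j+1$.

Let $Q_B$ project onto the kept vectors. Let $P_B$ project onto the levels of $H_B$ not exceeding $\Omega_B+F_j$.

**Lemma 5.** *Every block at depth $j$ satisfies*

$$\|(1-Q_B)P_B\|\le\delta_j:=(6w)^{j_*-j}\delta. \tag{17}$$

*The number of kept vectors is at most*

$$\chi=m+1+\mathcal N_\mu(CA\Lambda^5). \tag{18}$$

*Proof.* Both claims are clear for single sites. For a larger block write $H_B=H_0+W$, with $H_0=H_{B_1}+H_{B_2}$. The operator $W$ consists of at most $CA$ bond terms, each of norm at most $Cm$.

*Low levels of $B$ are made of low levels of its halves.* We follow [14]. The terms of $H_0$ touching one site have total norm at most $Cm^2$, and each commutator enlarges a support by at most one site. The $k$-fold commutator of $H_0$ with $W$ thus has norm at most $CmA\,(Cm^2)^k(k+1)!$.

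For $0\le t\le t_0=c/m^2$ it follows that $\|e^{tH_0}We^{-tH_0}\|\le CmA$. Gronwall's inequality then gives $\|e^{t_0H_0}e^{-t_0H_B}\|\le e^{Ct_0mA}$.

On the orthogonal complement of the range of $P_{B_1}\otimes P_{B_2}$,

$$H_0\ge\Omega_{B_1}+\Omega_{B_2}+F_{j+1}\ge\Omega_B+F_j+\Delta-CmA .$$

Therefore, if the constant in $\Delta$ is large enough,

$$\|(1-P_{B_1}\otimes P_{B_2})P_B\|\le e^{-t_0(\Delta-CmA)}\le\delta .$$

Put $R=Q_{B_1}\otimes Q_{B_2}$. The induction hypothesis gives $\|(1-R)P_B\|\le\delta+2\delta_{j+1}\le3\delta_{j+1}$.

*Discarding vectors loses little.* Let $Q'=R-Q_B$, and let $G_1$ be the diagonal matrix of discarded entries. Then $G_1\ge\Omega_B+F_j+1$ and $\|G_1Q'-Q'H_BR\|\le\delta$. Apply (15) with $Y=Q'P_B$ and with $G_2=H_B$ on the range of $P_B$. We get

$$\|Q'P_B\|\le\delta+\|Q'H_B(1-R)P_B\|\le\delta+3w\delta_{j+1}.$$

Adding $\|(1-R)P_B\|$ gives at most $6w\delta_{j+1}$, which proves (17).

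*The number of kept vectors.* The range of $R$ contains a ground state of $H_B$ up to an error $\eta$. The smallest diagonal entry is thus at most $\Omega_B+1$, and $H_B\le\Omega_B+F_j+3$ on the kept space.

Multiply the kept vectors by a ground state of the truncated Hamiltonian outside $B$. The bonds leaving $B$ have total norm at most $CmA$. We obtain a space of the same dimension on which $H_\mu\le\Omega+F_j+CmA$. The min-max principle gives (18). ∎

## 5. Setting up and solving the Hamiltonian matrix

### 5.1. Cost of one run

We never expand a vector in the occupation number basis. For each block we store the coefficients of its kept vectors in the product basis. We also store the matrices of $H_B$ and of all $a_i$, $i\in B$, between kept vectors.

Each term of $W$ is a product of one operator from each half. The matrix in step 2 is thus obtained exactly from stored data, and its dimension is at most $\chi^2$. Jacobi's method performs step 3 in a number of operations polynomial in $\chi$ and $\ln(w/\delta)$ [20]. There are fewer than $2M$ blocks. A run therefore takes $(M\Lambda\chi)^{O(1)}$ arithmetic operations, square roots included.

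### 5.2. Accuracy

Let $Q$ and $P_0$ denote $Q_B$ and $P_B$ for the whole lattice. Suppose for the moment that

$$E_N-\mu N\le\Omega(\mu)+\Gamma+3. \tag{19}$$

Then $H_\mu\le\Omega+F_0-1$ on the range of $P$. On the range of $\Pi-P_0$, the truncated Hamiltonian is at least $\Omega+F_0$. Equation (15) gives $\|(\Pi-P_0)P\|\le w\|(1-\Pi)P\|$. Together with (16) and (17), this yields

$$\|(1-Q)P\|\le\eta. \tag{20}$$

Let $u_k$ be the kept $N$-particle vectors, ordered by $e_k=\langle u_k|H|u_k\rangle$. By (20), applying $Q$ to a unit vector in the range of $P$ changes its Rayleigh quotient by at most $Cw\eta$. By the min-max principle, $e_k$ is then within $Cw\eta+\delta\le\varepsilon$ of the $k$th exact level, for every level up to $E_N+E+1$.

We output the pairs $(e_k,u_k)$ with $e_k\le e_1+E+1/2$. They cover all levels up to $E_N+E$, and they all have $e_k\le E_N+E+3/4$.

It remains to bound the residual $v=(H-e_k)u_k$. Since $\|Qv\|\le\delta$ and $\|v\|\le2w$, equation (20) gives $\|Pv\|\le3w\eta$. On the rest of the $N$-particle sector, $0\le H-e_k\le2w$. Using $\langle u_k|v\rangle=0$, we find

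$$\|(1-P)v\|^2\le2w\langle u_k|(1-P)v\rangle=-2w\langle u_k|Pv\rangle\le6w^2\eta .$$

Thus $\|v\|\le\varepsilon$.

### 5.3. Choosing the chemical potential

We perform the runs for all multiples $\mu$ of $1/M$ in a sufficiently large fixed interval, interleaving their operations. This costs a factor $O(M)$.

At the end of a run we inspect the kept diagonal entries of $H_\mu$. We accept the run if some $N$-particle entry is within $\Gamma+1$ of the smallest entry. We stop at the first accepted run.

The smallest entry lies in $[\Omega,\Omega+2]$. An accepted run therefore satisfies (19), and its output is correct. Conversely, section 5.2 shows that a run is accepted whenever $E_N-\mu N\le\Omega(\mu)+\Gamma$.

By Lemma 1, moving $\mu$ by at most $1/M$ changes $\Omega(\mu)$ and $\mu N$ by at most $C$. We may thus fix $\Gamma=CA$ so that the grid point nearest to $\mu_N$ is accepted, by (6). If $N$ is regular, then (11) holds at a grid point with $\kappa$ replaced by $\kappa+C$. Taking $r=0$ in (11), we see that this point is accepted too, once the constant in $\Gamma$ is large enough.

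## 6. Results

**Theorem 3.** *Fix $d$, $J,U>0$, and bounds on $|V_i|$ and $N/M$. Let $E\ge0$, $0<\varepsilon\le1/4$ and $\Lambda=2+E+\ln(M/\varepsilon)$. The deterministic algorithm above returns energies $e_k$ and orthonormal $N$-particle vectors $u_k$, stored as a tree tensor network. The list covers all levels of (1) in $[E_N,E_N+E]$. Each $e_k$ is within $\varepsilon$ of the $k$th level, and $\|(H-e_k)u_k\|\le\varepsilon$. The algorithm uses $e^S$ arithmetic operations, where:*

*(a) for every potential and every $N$, provided $\Lambda\le L^{1/10}$,*

$$S\le CM\,\frac{(\ln\ln M)^{d+1}}{(\ln M)^d};$$

*(b) if $N$ is regular with a fixed constant $\kappa$,*

$$S\le C\,L^{d-1/2}\Lambda^3 .$$

*Proof.* By section 5, it suffices to bound (18) for one run that is accepted. For (a), use (2) and Theorem 2 with $\beta=L^{1/4}$. The term $\beta\cdot CA\Lambda^5\le CML^{-1/4}$ is smaller than the right side of (13). For (b), equation (12) gives $\ln\chi\le C\sqrt{MA\Lambda^5\ln M}\le CL^{d-1/2}\Lambda^3$. ∎

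### 6.1. When the compressibility is finite

We verify (11) in three situations.

**The uniform lattice, at almost every $\mu$.** Let $V_i=0$. A cube of side $LL'$ can be cut into cubes of side $L$, or into cubes of side $L'$. By Lemma 1, the values of $\Omega/M$ for the sides $L$ and $L'$ therefore differ by at most $C/L+C/L'$. Hence there is a concave limit $\omega(\mu)$ with

$$|\Omega(\mu)-M\omega(\mu)|\le CA .$$

The filling $\nu=-\omega'$ is monotone, so it has a finite derivative at almost every $\mu$. Fix such a $\mu$ and write $\nu=\nu(\mu)$. For some $\kappa_0$ and all $|r|\le1$,

$$\omega(\mu+r)\ge\omega(\mu)-\nu r-\kappa_0r^2 .$$

If $|N-\nu M|\le A$, then (6) and concavity give

$$E_N\le M[\omega(\mu_N)+\mu_N\nu]+CA\le M[\omega(\mu)+\mu\nu]+CA .$$

These three inequalities imply (11), with $\kappa=\kappa_0+C$ independent of $L$.

**A tilted lattice, at every $N$.** Let $V_i=Fi_1/L$, where $i_1$ is the first coordinate and $F>0$ is fixed. Take $\mu=\mu_N$. Since $\Omega(\mu-r)\le\Omega(\mu)+rN$, it suffices to bound the second difference $2\Omega(\mu)-\Omega(\mu+r)-\Omega(\mu-r)$.

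For $r=jF/L$ with $1\le j\le L$, shifting $\mu$ by $\pm r$ is the same as translating the lattice by $\mp j$ sites. Let $\Omega_{(u,v]}$ be the ground state energy of the slab $u<i_1\le v$, with the potential continued linearly. Cutting bonds with Lemma 1, we find that the second difference equals

$$\Omega_{(0,j]}-\Omega_{(-j,0]}+\Omega_{(L-j,L]}-\Omega_{(L,L+j]}+O(A).$$

Each of the two differences compares slabs of $jA$ sites whose potentials differ by $r$. The total is thus at most $CrjA+CA\le C(Mr^2/F+A)$.

Other values $0<r\le F$ are handled by rounding up, since the second difference increases with $r$. For $r>F$ the Lipschitz bound $CMr$ suffices. So every $N$ is regular, with $\kappa=C(1+1/F)$.

**Any potential, at most $\mu$.** A bounded interval contains at most $CM$ addition energies. Apply the Hardy-Littlewood maximal inequality to their counting measure. Outside a set of $\mu$ of measure $C/\kappa$, every interval $[\mu-r,\mu+r]$ with $0<r\le1$ contains at most $\kappa Mr$ of them. By (6), the ground state particle number at such a $\mu$ satisfies (11).

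### 6.2. Optimality

The list of levels can itself be almost as long as the running time. Take $E=1$, and divide the lattice into cells with sides between $\ell$ and $2\ell$, where $\ell=\lceil C\ln M\rceil$.

Let $f_i=e^{t_i}$, where $t_i$ is the distance from $i$ to the surface layer of its cell. Put $V_i=J\sum_{j\sim i}f_j/f_i$. This potential is bounded, and for every function $g$,

$$\langle gf|h|gf\rangle=J\sum_{\langle ij\rangle}f_if_j|g_i-g_j|^2 .$$

In particular $H\ge0$. Select $q$ cells, and raise the potential outside them by $2dJ+2$.

The restrictions of $f$ to the selected cells have disjoint supports. Each has squared norm at least $e^{\ell-2}$ and equals $1$ on the surface of its cell. On their span, therefore, $h\le C\ell^{d-1}e^{-\ell}\le1/M$.

Put $N=\lfloor q/2\rfloor$ particles into distinct orbitals of this kind. These states have no interaction energy, so $H\le1$ on their span. Thus $[E_N,E_N+1]$ contains at least $2^q/(q+1)$ levels.

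Selecting all cells gives $\exp[cM/(\ln M)^d]$ levels. This matches Theorem 3(a) up to a power of $\ln\ln M$ in the exponent.

Now select $q=\lfloor\sqrt{MA}/(2\ell)^d\rfloor$ cells. For $|r|\le1$ we have $H-r\hat N\ge\hat N-C\sqrt{MA}$, so its ground state has at most $C\sqrt{MA}$ particles. Since $H\ge0$, it follows that $\Omega(r)\ge-C|r|\sqrt{MA}$. Also $E_N-rN\le1+|r|\sqrt{MA}$. Because $2|r|\sqrt{MA}\le Mr^2+A$, condition (11) holds at $\mu=0$.

This regular system has at least $\exp[cL^{d-1/2}/(\ln M)^d]$ levels in the window. This matches Theorem 3(b) up to a power of $\ln M$ in the exponent.

## 7. Conclusion and discussion

The exponential cost of exact diagonalization is not intrinsic to the low lying spectrum of the Bose-Hubbard model. Two copies of the model form a loop gas, the odd loops bound the number of low lying levels, and that number bounds the cost of a block diagonalization with controlled errors. Theorem 1 also has a meaning apart from computation: ground state energies at neighbouring particle numbers limit the number of excited states.

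The quantities studied in [1], such as $\langle a_i^\dagger a_j\rangle$ and $\langle n_i^2\rangle$, can be evaluated in the output states within the same time bound. One passes their matrices up the tree as in section 5.1. As with any eigensolver, the error in an individual eigenvector is controlled by the residual divided by the distance to the other levels.

Three limitations remain.

- We have not proved regularity at every filling of the uniform lattice. At $N=M$, part (a) of Theorem 3 holds for every $U/J>0$, whereas part (b) needs finite compressibility. The latter holds on a Mott plateau. In the superfluid it is expected, but we have proved it only for almost every chemical potential.
- The examples showing optimality use special potentials. They do not exclude a faster method for the uniform lattice, or for the ground state alone.
- The bounds are asymptotic. We have not implemented the algorithm, and we make no claim about the size at which it overtakes the Lanczos method.
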